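# A second-moment proof of the private testing guarantees for the Cox model

Claude

*Autonomous unpublished manuscript*

## Abstract

Hung and Yu (2026) proved finite-sample guarantees for differentially private likelihood-ratio and score tests in the Cox model. We give a short proof for the same tests with the same noise. One exact decomposition of the score replaces their Taylor expansions, Hessian concentration and uniform-in-time estimates. Its terms are bounded by second moments at fixed times.

The proof also gives a stronger theorem. It needs no side conditions on the dimension and no smoothness of the covariates, and the non-private rate loses its logarithmic factors. A final section proves the lower bounds and the two-sample rate, and closes the dimension gap for binary testing left open by Hung and Yu.

## 1. Setting and results

### The model

We observe $n$ i.i.d. right-censored records $(T_i,\Delta_i,Z_i)$. Given the covariate process $Z(t)\in\mathbb R^d$, the event time has hazard $\lambda_0(t)e^{\beta^{*\top}Z(t)}$. All coefficient vectors lie in the Euclidean ball $|\beta|\le B$. Put

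$$N_i(t)=1\{T_i\le t,\Delta_i=1\},\qquad Y_i(t)=1\{T_i\ge t\},\qquad w_i=Y_ie^{\beta^{*\top}Z_i},\qquad d\Lambda_0=\lambda_0\,dt.$$

We suppress $t$, integrate over $[0,1]$, and drop the index $i$ for a generic record. Define

$$\mu=\frac{\mathbb E[wZ]}{\mathbb E w},\qquad G=\int\mathbb E\big[w(Z-\mu)(Z-\mu)^\top\big]\,d\Lambda_0,\qquad \tau=\operatorname{tr}G.$$

The assumptions are those of Hung and Yu [1], without their Lipschitz condition on $Z$.

* **(A1)** $Z$ is predictable and $|Z(t)|\le K$.
* **(A2)** The event and censoring times are independent given $Z$. Also $\lambda_0\le C_\lambda$ and $\mathbb P(Y(1)=1)\ge p_0>0$.
* **(A3)** The eigenvalues of $G$ lie in $[\rho_-/d,\rho_+/d]$, where $\rho_->0$. In particular, $\rho_-\le\tau\le\rho_+$.

In Sections 1–4, constants in $\lesssim$ and $\asymp$ depend only on $K,B,C_\lambda,\rho_\pm$.

For given $t$ and $\beta$, the *risk-set distribution* puts mass proportional to $Y_je^{\beta^\top Z_j}$ at each $Z_j(t)$. Let $\bar Z$ be its mean and $V\in[0,K^2]$ its mean squared distance from $\bar Z$. Set both to zero if nobody is at risk. The log partial likelihood $\ell$ has score and normalized Hessian trace

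$$U(\beta)=\nabla\ell(\beta)=\sum_i\int(Z_i-\bar Z)\,dN_i,\qquad H(\beta)=-\frac{\operatorname{tr}\nabla^2\ell(\beta)}n=\frac1n\sum_i\int V\,dN_i.$$

### The tests of Hung and Yu

Let $W,W'$ be independent standard Laplace variables, independent of the data, and put

$$L=1+\log n,\qquad b(\beta)=4K+e^{2K|\beta|}(2K+K^2),\qquad \sigma=\frac{b(\beta_0)L}{\sqrt n\,\epsilon}.$$

The **likelihood-ratio test** of $\beta_0$ against $\beta_1$ rejects when

$$\ell(\beta_0)-\ell(\beta_1)+\max\{b(\beta_0),b(\beta_1)\}\,|\beta_0-\beta_1|\,\frac{LW}{\epsilon}<0.$$

The **score test** of $\beta_0$ against $|\beta^*-\beta_0|\ge r$ rejects when

$$\frac{|U(\beta_0)|}{\sqrt n}+\sigma W>\sqrt{\hat\tau}+c\,(d^{-1/2}+\sigma).$$

Here $r\le2B$, since otherwise the alternative is empty. The *oracle* version uses $\hat\tau=\tau$. The *plug-in* version uses $\hat\tau=\max\{0,H(\beta_0)+\kappa W'/\epsilon\}$, with $H$ computed from a second independent sample of size $n$. All we use about the explicit noise scale $\kappa$ of [1], called $K(n,\beta_0)$ there, is

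$$K^2\big(1+4e^{2K|\beta_0|}\log n\big)/n\ \le\ \kappa\ \lesssim\ L/n.$$

Both bounds are immediate from its formula.

**Theorem 1.** *Fix $\alpha\in(0,1)$. There are $c,C>0$, depending only on $\alpha,K,B,C_\lambda,\rho_\pm$, such that the following hold under (A1)–(A3) for all $n,d\ge1$ and $\epsilon>0$.*

*(a) All three tests are $(\epsilon,0)$-differentially private. So is the score test with any fixed threshold.*

*(b) Both error probabilities of the likelihood-ratio test are at most $\alpha$ if*

$$|\beta_1-\beta_0|^2\ge C\Big(\frac dn+\frac{d^2L^2}{n^2\epsilon^2}\Big).$$

*(c) Both error probabilities of either score test are at most $\alpha$ if*

$$r^2\ge C\Big(\frac{d^{3/2}}n+\frac{d^2L}{n^{3/2}\epsilon}+\frac{d^2L^2}{n^2\epsilon^2}\Big).$$

### Previous results and what is new

The paper [1] does not label a single main theorem. We take it to be the guarantee for these tests: its Propositions 1 and 3 and Corollary 5. Its other four results are treated in Section 5.

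In [1], part (b) also requires large $n$ and $d\log^2(nd)\lesssim\sqrt n$. Part (c) requires large $d$, the same restriction on $d$ and $n$, and

$$r^2\gtrsim\log^4(nd)\,\max\Big\{\frac{d^{3/2}}n,\ \frac{d^4}{n^2},\ \frac{d^2}{n^{3/2}\epsilon},\ \frac{d^2}{n^2\epsilon^2}\Big\}.$$

Thus Theorem 1 with $\alpha=1/7$ contains all three statements. We know of no other proof of them. The later work [3] finds private testing rates for linear and generalized linear models, which have no risk sets.

The proof in [1] expands around $\beta^*$. It imports operator-norm concentration of the Hessian, a uniform-in-time bound on $\bar Z-\mu$, and a sensitivity bound from [2], along with a Hessian perturbation lemma from [4]. The plug-in test needs a further concentration argument and a long sensitivity calculation.

We use none of those results. We expand the score exactly at the *tested* value $\beta$, so no random Hessian matrix appears. All errors are controlled by one centred scalar, the difference between the true and the tested risk weights.

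The centring is the one behind the asymptotic expansion of Lin and Wei [5], and the leading martingale term is that of Andersen and Gill [6]. The new step is the finite-sample bound in Lemma 2, valid on the whole parameter ball. The variance calculation in Lemma 3 is standard and also appears in [1]. The harmonic sum in Section 4 comes from [1, 2].

### Tools

Apart from the Cauchy–Schwarz and Markov inequalities, Theorem 1 uses two textbook facts.

*Martingale isometry* [7, Chapter II]. Let $dM_i=dN_i-w_i\,d\Lambda_0$. For bounded predictable vector processes $f_i$, the sum $I=\sum_i\int f_i\,dM_i$ satisfies

$$\mathbb EI=0,\qquad \mathbb E[II^\top]=\sum_i\int\mathbb E[w_if_if_i^\top]\,d\Lambda_0.\tag{1}$$

*Laplace mechanism* [8, Theorem 3.6 and Proposition 2.1]. Suppose that replacing one record changes a statistic by at most $s$ in $\ell_1$. Adding independent Laplace noise of scale $s/\epsilon$ to each coordinate is then $(\epsilon,0)$-private, and so is any function of the result.

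## 2. The decomposition

Put

$$\xi_i=\int(Z_i-\mu)\,dM_i,\qquad A=\sum_i\xi_i.$$

The $\xi_i$ are i.i.d. and $|\xi_i|\le2K(1+e^{KB}C_\lambda)$. By (1), they have mean zero and covariance $G$.

**Lemma 2.** *Let $n\ge d$, $|\beta|\le B$ and $h=\beta^*-\beta$. There is a deterministic vector $\theta=\theta(\beta)$, with $\theta(\beta^*)=0$, such that*

$$U(\beta)=A+n\theta+R,\qquad h^\top\theta\gtrsim|h|^2/d,\qquad\mathbb E|R|^2\lesssim n/d.$$

*Moreover, $\mathbb E|H(\beta)-\tau|\lesssim d^{-1/2}$.*

**Proof.** Multiplying all weights by the same factor does not change the risk-set distribution. Choose the deterministic factor $q(t)=\mathbb Ew/\mathbb E[Ye^{\beta^\top Z}]\asymp1$, and put

$$u_i=qY_ie^{\beta^\top Z_i},\qquad g_i=w_i-u_i,\qquad\theta=\int\mathbb E[g(Z-\mu)]\,d\Lambda_0.$$

Then $u_i\asymp w_i\asymp Y_i$ and $\mathbb Eg=0$. If $\beta=\beta^*$, then $g=0$ and so $\theta=0$.

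*Step 1: the size of $g$.* Fix $t$ and put $y=h^\top(Z-\mu)$, so that $\mathbb E[wy]=0$. We have $w=ue^x$, where $x=h^\top Z-\log q$ differs from $y$ by a deterministic number. By the mean value theorem, $g=\omega x$ for some $\omega$ between $u$ and $w$. Hence $wx^2\asymp g^2\asymp gx$, and

$$\mathbb E[wy^2]\le\mathbb E[wx^2]\asymp\mathbb Eg^2\asymp\mathbb E[gx]=\mathbb E[gy]\lesssim\big(\mathbb Eg^2\;\mathbb E[wy^2]\big)^{1/2}.$$

The first step uses $\mathbb E[wy]=0$, the equality uses $\mathbb Eg=0$, and the last step is Cauchy–Schwarz. The chain shows that $\mathbb Eg^2\asymp\mathbb E[gy]\asymp\mathbb E[wy^2]$. Integrating over time gives

$$\int\mathbb Eg^2\,d\Lambda_0\ \asymp\ h^\top\theta\ \asymp\ h^\top Gh\ \asymp\ \frac{|h|^2}d\ \lesssim\ \frac1d.\tag{2}$$

*Step 2: the risk-set mean.* Fix $t$, let $k=\sum_iY_i$, and put $X_i=w_i(Z_i-\mu)$. The vector $X_i$ has mean zero and vanishes when $Y_i=0$, so $\mathbb E[X_i\mid Y_i]=0$. Given $Y_1(t),\dots,Y_n(t)$, the sum $\sum_iX_i$ therefore consists of $k$ independent, bounded, centred vectors. Its conditional second moment is $\lesssim k$.

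Since $\sum_iu_i\asymp k$, for $k\ge1$ we have

$$k|\bar Z-\mu|^2\ \asymp\ \frac1k\Big|\sum_iX_i-\sum_ig_i(Z_i-\mu)\Big|^2\ \lesssim\ \frac1k\Big|\sum_iX_i\Big|^2+\sum_ig_i^2.$$

The last step is Cauchy–Schwarz over the $k$ records at risk. For $k=0$ the left side vanishes. Taking expectations and using (2),

$$\int\mathbb E\big[k|\bar Z-\mu|^2\big]\,d\Lambda_0\ \lesssim\ 1+n/d\ \lesssim\ n/d.\tag{3}$$

*Step 3: the score.* We have $dN_i=dM_i+(g_i+u_i)\,d\Lambda_0$ and $\sum_iu_i(Z_i-\bar Z)=0$. Therefore

$$\begin{aligned}
U(\beta)&=\sum_i\int(Z_i-\bar Z)\,(dM_i+g_i\,d\Lambda_0)\\
&=A+\sum_i\int(Z_i-\mu)g_i\,d\Lambda_0-\int(\bar Z-\mu)\sum_ig_i\,d\Lambda_0-\sum_i\int(\bar Z-\mu)\,dM_i.
\end{aligned}$$

Consider the three terms after $A$.

* The first is an i.i.d. sum with mean $n\theta$. Its total variance is $\lesssim n\int\mathbb Eg^2\,d\Lambda_0\lesssim n/d$, by (2).
* In the second, $|\bar Z-\mu|\le2K$ and $\mathbb E(\sum_ig_i)^2=n\mathbb Eg^2$. Its second moment is thus $\lesssim n/d$, again by (2).
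* The third has second moment $\lesssim n/d$ by (1) and (3), since $\sum_iw_i\asymp k$.

This proves $\mathbb E|R|^2\lesssim n/d$.

*Step 4: the trace.* The weighted variance satisfies

$$V\sum_iu_i=\sum_iu_i|Z_i-\mu|^2-|\bar Z-\mu|^2\sum_iu_i.$$

The same substitution for $dN_i$ therefore gives

$$\begin{aligned}
nH(\beta)={}&\sum_i\int w_i|Z_i-\mu|^2\,d\Lambda_0+\sum_i\int V\,dM_i\\
&+\sum_i\int\big(V-|Z_i-\mu|^2\big)g_i\,d\Lambda_0-\int|\bar Z-\mu|^2\sum_iu_i\,d\Lambda_0.
\end{aligned}$$

The first term is a sum of bounded i.i.d. variables, with mean $n\tau$ and standard deviation $\lesssim\sqrt n$. The other three have expected absolute values $\lesssim\sqrt n$, $\lesssim n/\sqrt d$ and $\lesssim n/d$, by (1), (2) and (3) respectively. Divide by $n$ and use $n\ge d$. ∎

## 3. The error bounds

We take $C\ge4B^2$. Separations are at most $2B$, so the hypothesis of either (b) or (c) forces $n\ge d$, and Lemma 2 applies.

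### Proof of Theorem 1(b)

Let $\beta^*$ be the true hypothesis, let $\beta^*-h$ be the other, and put $r=|h|$. Apply Lemma 2 at $\beta^*-sh$, writing $\theta_s,R_s$ for its terms:

$$\ell(\beta^*)-\ell(\beta^*-h)=\int_0^1h^\top U(\beta^*-sh)\,ds=n\int_0^1h^\top\theta_s\,ds+h^\top A+\int_0^1h^\top R_s\,ds.$$

The first term is deterministic and is $\gtrsim nr^2/d$, because $h^\top\theta_s\gtrsim sr^2/d$. The other two have expected absolute values $\lesssim r\sqrt{n/d}$, by $\mathbb E(h^\top A)^2=nh^\top Gh$ and Lemma 2. The privacy noise has expected absolute value $\lesssim rL/\epsilon$.

The test errs only if these random terms together cancel the deterministic one. By Markov's inequality, this has probability

$$\lesssim\frac{r\sqrt{n/d}+rL/\epsilon}{nr^2/d}=\frac1r\Big(\sqrt{\frac dn}+\frac{dL}{n\epsilon}\Big)\lesssim C^{-1/2}.$$

Take $C$ large. ∎

### Proof of Theorem 1(c)

**Lemma 3.** *If $n\ge d$, then for every $v\in\mathbb R^d$,*

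$$\mathbb E\Big|\,|A/\sqrt n+v|-\sqrt{\tau+|v|^2}\,\Big|\lesssim d^{-1/2}.$$

**Proof.** Put $F=|A/\sqrt n+v|$ and $m=\sqrt{\tau+|v|^2}$. Then

$$F^2-m^2=\frac1n\sum_i(|\xi_i|^2-\tau)+\frac2n\sum_{i<j}\xi_i^\top\xi_j+\frac2{\sqrt n}\sum_iv^\top\xi_i.$$

Within each sum, the terms are centred and uncorrelated. The three second moments are therefore at most $O(1/n)$, $2\operatorname{tr}(G^2)$ and $4v^\top Gv$. Each is $\lesssim m^2/d$ by (A3). Finally, $|F-m|\le|F^2-m^2|/m$. ∎

Put $\eta=d^{-1/2}+\sigma$, $\theta=\theta(\beta_0)$, and

$$S=\frac{|U(\beta_0)|}{\sqrt n}+\sigma W-\sqrt{\hat\tau},\qquad s=\sqrt{\tau+n|\theta|^2}-\sqrt\tau.$$

The test rejects when $S>c\eta$. For either choice of $\hat\tau$, Lemma 2 gives

$$\mathbb E\big|\sqrt{\hat\tau}-\sqrt\tau\big|\le\mathbb E|\hat\tau-\tau|/\sqrt\tau\lesssim d^{-1/2}+\kappa/\epsilon\lesssim\eta.$$

Also $\mathbb E|R|/\sqrt n\lesssim d^{-1/2}$ and $\mathbb E|\sigma W|=\sigma$. Lemma 3 with $v=\sqrt n\,\theta$ now yields

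$$\mathbb E|S-s|\le C_0\eta$$

under both hypotheses, with $C_0\lesssim1$. Choose $c=C_0/\alpha$. Markov's inequality gives $\mathbb P(|S-s|\ge c\eta)\le\alpha$.

Under the null, $s=0$, so the type I error is at most $\alpha$. The type II error is at most $\alpha$ as soon as $s\ge2c\eta$, that is,

$$n|\theta|^2\ge4c\sqrt\tau\,\eta+4c^2\eta^2.$$

Under the alternative, $|\theta|\gtrsim r/d$ by Lemma 2. Also $\tau\le\rho_+$ and $\eta+\eta^2\lesssim d^{-1/2}+\sigma+\sigma^2$. It therefore suffices that $r^2$ be at least a large constant times

$$\frac{d^2}n\big(d^{-1/2}+\sigma+\sigma^2\big)\asymp\frac{d^{3/2}}n+\frac{d^2L}{n^{3/2}\epsilon}+\frac{d^2L^2}{n^2\epsilon^2}.$$

This is the hypothesis of (c). ∎

## 4. Privacy: proof of Theorem 1(a)

One argument bounds the sensitivity of both $U$ and $H$. It applies to all datasets with $|Z_i(t)|\le K$, including those with ties.

Fix $\beta$ and put $\Gamma=e^{2K|\beta|}$. Replace one record, and number the unchanged records so that $T_1\ge\dots\ge T_{n-1}$. If record $i$ has an event, at least $i$ unchanged records are at risk at time $T_i$. In either dataset, the changed record then has mass at most

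$$a_i=\frac{\Gamma}{\Gamma+i}$$

in the risk-set distribution. Note that $\sum_{i=1}^{n-1}a_i\le\Gamma\sum_{i=1}^{n-1}(i+1)^{-1}\le\Gamma\log n$.

Let $Q$ be the risk-set distribution at $T_i$ of the unchanged records alone. The two full risk-set distributions have the form $(1-a_i)Q+a_i\pi$ and $(1-a_i)Q+a_i\pi'$, where $\pi,\pi'$ are probability measures on the ball of radius $K$. Their means differ by at most $2Ka_i$.

For every centre $z_0$ in that ball, their averages of $|z-z_0|^2$ differ by at most $4K^2a_i$. Minimizing over $z_0$, the two values of $V$ also differ by at most $4K^2a_i$.

The changed record's own term moves $U$ by at most $4K$, and $nH$ by at most $K^2$. Summing, with primes denoting the second dataset,

$$|U-U'|\le4K+2K\Gamma\log n\le b(\beta)L,\qquad|H-H'|\le K^2(1+4\Gamma\log n)/n.$$

Thus $|U(\beta_0)|/\sqrt n$ has sensitivity at most $\sigma\epsilon$, and $H(\beta_0)$ has sensitivity at most $\kappa$. Integrating $U$ along the segment from $\beta_1$ to $\beta_0$ shows that $\ell(\beta_0)-\ell(\beta_1)$ has sensitivity at most $\max\{b(\beta_0),b(\beta_1)\}L|\beta_0-\beta_1|$.

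The Laplace mechanism applies in each case. In the plug-in test, a record affects only one of the two independently perturbed statistics, so the pair is $(\epsilon,0)$-private. ∎

This completes the proof of Theorem 1.

## 5. Lower bounds and the two-sample problem

This section is independent of Theorem 1. Lower bounds need the model class to contain the examples used. As is implicit in [1], we take $p_0,\rho_-$ small enough and $\rho_+$ large enough, given $K,B,C_\lambda$. We cap separations at a constant because the parameter sets are bounded. Constants may now also depend on $p_0$. *Total error* means the sum of the two worst-case error probabilities.

We use two standard estimates. First, for any $(\epsilon,\delta)$-private test $\phi$,

$$|\mathbb E_{P^n}\phi-\mathbb E_{Q^n}\phi|\le\min\Big\{\big(e^{n\chi^2(Q,P)}-1\big)^{1/2},\ n(\epsilon+\delta)\,\mathrm{TV}(P,Q)\Big\}.\tag{4}$$

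The first bound follows from $\mathrm{TV}\le\sqrt{\chi^2}$ and $1+\chi^2(Q^n,P^n)=(1+\chi^2(Q,P))^n$. The second is the coupling method of [9]. Couple the samples to differ in $n\mathrm{TV}(P,Q)$ records on average. Each replacement changes the rejection probability by at most $1-e^{-\epsilon}+\delta\le\epsilon+\delta$.

Second, let $f_x$ be the exponential density of rate $\lambda e^x$, for any $\lambda>0$. For $|x|,|y|\le1/2$, direct integration gives

$$\psi(x,y):=\int_0^\infty\frac{f_xf_y}{f_0}=1+\frac{(e^x-1)(e^y-1)}{e^x+e^y-1}.\tag{5}$$

In particular, $\chi^2(f_x,f_0)\lesssim x^2$ and $\mathrm{TV}(f_x,f_0)\lesssim|x|$.

### Cox lower bounds

**Proposition 4.** *There is $c>0$ such that the following hold for $|\beta_0|\le B/2$.*

*(a) If $0<r\le c\min\{1,\sqrt{d/n}+d/(n(\epsilon+\delta))\}$, every $(\epsilon,\delta)$-private test of $\beta_0$ against $\beta_0+re_1$ has total error at least $1/2$.*

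*(b) If $0<r\le c\min\{1,d^{3/4}/\sqrt n\}$, every test of $\beta_0$ against $|\beta^*-\beta_0|\ge r$ has total error at least $1/2$.*

Part (a) raises the privacy term in the squared separation of [1, Proposition 2] from $d/(n^2(\epsilon+\delta)^2)$ to $d^2/(n^2(\epsilon+\delta)^2)$. For $\delta\lesssim\epsilon$, Theorem 1(b) is therefore optimal up to its factor $L^2$. This closes the dimension gap left open in [1]. Part (b) is the bound of [1, Lemma 4]. It shows that the non-private term in Theorem 1(c) is optimal up to a constant.

**Proof.** Let $Z$ be constant in time and uniform on $\{\pm Ke_1,\dots,\pm Ke_d\}$. Let $\lambda_0\equiv C_\lambda$, and censor only at time 1. Then $\mathbb E[w(t)\mid Z]\asymp1$, with constants depending only on $K,B,C_\lambda$. Hence

$$v^\top Gv\asymp\min_{a\in\mathbb R}\mathbb E(v^\top Z-a)^2=K^2|v|^2/d,$$

and the assumptions hold. We may give the tester the uncensored event times, which are exponential given $Z$.

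(a) The two laws differ only when $Z=\pm Ke_1$, an event of probability $1/d$. Thus $\chi^2\lesssim r^2/d$ and $\mathrm{TV}\lesssim r/d$. For small $c$, one of the two bounds in (4) is at most $1/2$.

(b) As in [1], mix uniformly over $\beta^*=\beta_0+r\zeta/\sqrt d$ with $\zeta\in\{\pm1\}^d$. Put $s=Kr/\sqrt d$. The null expectation of the product of the one-record likelihood ratios for $\zeta$ and $\zeta'$ is

$$\frac1{2d}\sum_j\big[\psi(s\zeta_j,s\zeta_j')+\psi(-s\zeta_j,-s\zeta_j')\big]=1+\frac{s^2}d\zeta^\top\zeta'+O(s^4),$$

because the cubic terms of (5) cancel. The mixture's divergence from the null therefore satisfies

$$1+\chi^2\le e^{O(ns^4)}\cosh(ns^2/d)^d\le\exp\{O(nr^4/d^2+n^2r^4/d^3)\}\le e^{O(c^4)}.$$

For small $c$, the total variation distance is at most $1/2$. ∎

### Two samples

Server $j\in\{1,2\}$ holds $n_j$ covariate-free records satisfying (A2), with cumulative hazard $\Lambda_j$. It releases one $(\epsilon_j,\delta_j)$-private message. We test $\Lambda_1=\Lambda_2$ against $\|\Lambda_1-\Lambda_2\|_\infty>r$. Put $m_j=\min\{\sqrt{n_j},n_j\epsilon_j\}$.

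**Proposition 5.** *There are $c,C>0$ such that total error below $1/3$ is attainable, even with $\delta_1=\delta_2=0$, if*

$$r\ge C\sum_j\Big(\frac1{\sqrt{n_j}}+\frac{\log^2(2+m_j)}{n_j\epsilon_j}\Big),$$

*and is unattainable if*

$$0<r\le c\min\Big\{1,\ \sum_j\Big(\frac1{\sqrt{n_j}}+\frac1{n_j(\epsilon_j+\delta_j)}\Big)\Big\}.$$

This is the minimax rate of [1, Propositions 6 and 7]. For the upper bound we use a variant of the truncated Nelson–Aalen tree of [1, 2], with fixed truncation and Laplace noise. We do not analyse their Gaussian version.

**Proof.** *Upper bound.* Consider one server and drop $j$. Put $p=p_0/2$, $k=\sum_iY_i$ and $d\tilde\Lambda=\sum_idN_i/\max(k,pn)$. Replacing a record changes $k$ by at most one. It therefore changes the measure $d\tilde\Lambda$ by at most $2/(pn)+n/(pn)^2\le3/(p^2n)$ in variation norm.

Let $J=\lceil\log_2(2+m)\rceil$. Release the mass of each dyadic interval of length at least $2^{-J}$, adding independent Laplace noise of scale $\nu=3(J+1)/(p^2n\epsilon)$. There are $J+1$ levels, so this is $(\epsilon,0)$-private. To form $\hat\Lambda(t)$, round $t$ down to a multiple $t'$ of $2^{-J}$, and add the released masses of at most $J$ intervals that partition $(0,t']$.

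There are three contributions to $\mathbb E\|\hat\Lambda-\Lambda\|_\infty$.

* Rounding costs at most $C_\lambda2^{-J}\lesssim1/m$.
* Since $\mathbb Ee^{\pm W/2}=4/3$, Jensen's inequality bounds the expected maximum of the $2^J$ absolute noise sums by $2\nu\log(2^{J+1}(4/3)^J)\lesssim J^2/(n\epsilon)$.
* The process $\tilde\Lambda(t)-\Lambda(t)$ differs from the martingale $\sum_i\int_0^tdM_i/\max(k,pn)$ by at most $C_\lambda1\{k(1)<pn\}$. Doob's $L^2$ inequality and (1) bound the martingale's expected sup-norm by $O(n^{-1/2})$. Chebyshev's inequality gives $\mathbb P(k(1)<pn)\lesssim1/n$.

Thus $\mathbb E\|\hat\Lambda-\Lambda\|_\infty\lesssim n^{-1/2}+J^2/(n\epsilon)$. Reject when $\|\hat\Lambda_1-\hat\Lambda_2\|_\infty>r/2$. The test errs only if the two estimation errors sum to at least $r/2$, and Markov's inequality bounds this probability.

*Lower bound.* Censor only at time 1, and give both servers hazard $C_\lambda$ under the null. Under the alternative, take the server $j$ with the larger summand and lower its hazard to $C_\lambda-2r$. By (5), the one-record laws have $\chi^2\lesssim r^2$ and $\mathrm{TV}\lesssim r$. The final decision is $(\epsilon_j,\delta_j)$-private in that server's data, so (4) gives total error at least $1/2$ for small $c$. ∎

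## References

1. E. K. H. Hung and Y. Yu. Differentially private hypothesis testing in survival analysis. arXiv:2605.16906, 2026.
2. E. K. H. Hung and Y. Yu. Optimal Cox regression under federated differential privacy: coefficients and cumulative hazards. arXiv:2508.19640, 2025.
3. E. K. H. Hung. Minimax signal detection in regression under differential privacy. arXiv:2611.04064, 2026.
4. J. Huang, T. Sun, Z. Ying, Y. Yu and C.-H. Zhang. Oracle inequalities for the lasso in the Cox model. *Annals of Statistics* 41, 2013.
5. D. Y. Lin and L. J. Wei. The robust inference for the Cox proportional hazards model. *Journal of the American Statistical Association* 84, 1989.
6. P. K. Andersen and R. D. Gill. Cox's regression model for counting processes: a large sample study. *Annals of Statistics* 10, 1982.
7. P. K. Andersen, Ø. Borgan, R. D. Gill and N. Keiding. *Statistical Models Based on Counting Processes.* Springer, 1993.
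8. C. Dwork and A. Roth. *The Algorithmic Foundations of Differential Privacy.* Foundations and Trends in Theoretical Computer Science 9, 2014.
9. J. Acharya, Z. Sun and H. Zhang. Differentially private testing of identity and closeness of discrete distributions. *NeurIPS*, 2018.
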